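\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\out}{\varnothing}

\title{\large\textbf{Stable Matchings with a Continuum of Types\\
Generically Form a Lattice}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When both sides of a one-to-one market have a continuum of multidimensional
types, continuous preferences cannot be strict. Stable matchings without
transfers are known to exist in such markets \citep{GK}, but the structure
theorems of the finite theory rely on strictness. I prove that these theorems
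hold for generic smooth preferences, in all dimensions and for all absolutely
continuous populations. Every stable matching leaves the same distribution of
types unmatched. Stable payoffs form a lattice, and each side has an optimal
stable matching. For all but countably many ratios of workers to firms, stable
payoffs are unique. No alignment, monotonicity or single-crossing condition is
imposed. Some restriction is necessary: all three conclusions can fail when
every indifference set is finite. The proof traces any failure to a finite
alternating path of ties, which must satisfy one more equation than it has
unknowns. The lattice and uniqueness results also hold, without genericity,
for monotone and ideal-point preferences.

\medskip
\noindent\textsc{Keywords.} Large matching markets, non-transferable utility,
indifference, Lone Wolf, lattice, genericity.

\noindent\textsc{JEL classification.} C62, C78, D47.
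\end{abstract}

\section{Introduction}

How much of the theory of stable matching survives when agents are described
by continuous characteristics? In a finite market with strict preferences, two
theorems organize the set of stable matchings. By the \emph{Lone Wolf Theorem},
they all leave the same agents single \citep{MW}. By the \emph{Lattice
Theorem}, any two of them can be combined into one that gives each agent on one
side the better of his two partners \citep{Knuth}. These results make it
meaningful to ask who is matched in a market, and which stable matching is best
for a given side.

Both theorems fail when agents can be indifferent \citep{RS}. In a finite
market this is a minor qualification, since a small change in utilities removes
every tie. With continuous characteristics it is a real obstacle. A continuous
function on an open subset of the plane is never injective, so a worker who
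cares about two attributes of a job is indifferent between some jobs, however
his utility is perturbed. \citet{GK} define stability for markets with general
type distributions on both sides and prove existence. To my knowledge it has
remained open whether, without transfers, the Lone Wolf and Lattice Theorems
hold in their model for any general class of preferences.

This paper shows that they hold for generic smooth preferences. Let worker and
firm types range over open subsets of Euclidean spaces of any dimensions. There
is a dense $G_\delta$ set of smooth utility functions for which the following
statements are true for \emph{every} pair of absolutely continuous populations.
The distribution of unmatched types is the same in all stable matchings. Stable
payoffs form a lattice with a largest and a smallest element. Stable payoffs
are unique unless the ratio of workers to firms belongs to a countable set.

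One might hope that it is enough for indifference sets to have measure zero, as
it is when one side has finitely many types. I first give an example in which
every indifference set has at most four points and all three statements fail.
A matching can be concentrated on a null set of pairs, and the ties can lie
exactly there.

The positive results rest on two facts about ties. First, suppose that a worker
strictly wants a firm which is indifferent between him and its worst employee.
A slightly different worker would then block, unless the original worker is a
critical point of the firm's utility. Second, if a worker and a firm are both
indifferent and neither is a critical point for the other, stability imposes a
first-order condition on their payoffs. A tie thus restricts the gradients of
the payoff functions as well as their levels.

These facts do not eliminate ties. A local maximum that is not global is a
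robust feature of a utility function, and on a connected type space its value
is also attained elsewhere. What they do is to make ties hard to connect. Call
a type an \emph{anchor} if its lowest payoff is a critical value of its utility
or the value of being single. A path of ties between two anchors solves an
overdetermined system of equations, and generically there is no such path. Each
connected cluster of ties then contains at most one anchor. When two stable
matchings are compared, that anchor determines which of them counts as better
for the workers in the cluster, and the classical counting argument can be
completed.

After a discussion of earlier work, Section~\ref{sec:model} sets out the model
and Section~\ref{sec:failure} gives the example. Section~\ref{sec:generic}
contains the main results. Section~\ref{sec:peaks} treats monotone and
ideal-point preferences, and Section~\ref{sec:end} lists what remains open. All
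proofs are collected in Appendix~\ref{app}.

\paragraph{Related literature.}
The closest results require finitely many types on at least one side.
\citet{BB} prove the Lone Wolf and Lattice Theorems and generic uniqueness for
divisible masses of finitely many types with strict preferences; see also
\citet{AG} and, for continuity in the masses, \citet{ST}. \citet{AL} prove
these results for a continuum of students and finitely many colleges, and
\citet{CKK} allow the finitely many firms to have general preferences. The
comparison of masses in the proof of Lemma~\ref{lem:decomp} is the counting
argument of this literature.

With general type spaces on both sides, the existence theorem of \citet{GK} has
been extended by \citet{CL} and \citet{GV}. \citet{NS} obtain a lattice of
stable payoffs when utility is imperfectly transferable. There an agent who
strictly gains can compensate an indifferent partner, which is impossible here.
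\citet{Peski} and \citet{ERS} study continuum markets without transfers in
which preferences are aligned, and the former uses differential equations to
describe stable matchings.

For finite markets with ties, \citet{Manlove} obtains a lattice by
strengthening the stability notion. I keep the usual notion, under which stable
matchings always exist. Nondegeneracy conditions are used by \citet{EK} to
obtain a lattice in a finite market with rigid and flexible wages. \citet{Li}
proves generic Lone Wolf and lattice results in a finite market with transfers
and private information, by indexing the exceptional parameters by alternating
paths. I use the same device, with paths that satisfy gradient conditions.

\section{The large market}\label{sec:model}

The model is that of \citet{GK}, without transfers or externalities. Worker
types form an open set $X\subseteq\R^d$ and firm types an open set
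$Y\subseteq\R^e$, where $d,e\ge1$. The two sets are regarded as disjoint. Let
$\mu$ and $\nu$ be finite, nonzero measures on $X$ and $Y$ that are absolutely
continuous with respect to Lebesgue measure. For $t>0$, \emph{market $t$} has
worker population $t\mu$ and firm population $\nu$.

A match between $x$ and $y$ gives the worker $u(x,y)$ and the firm $v(x,y)$.
The functions $u$ and $v$ are continuously differentiable on $X\times Y$. An
isolated point $\out$ stands for being unmatched, and an \emph{option} of a
type is either $\out$ or a type on the other side. Let
\[
Z:=\bigl((X\cup\{\out\})\times(Y\cup\{\out\})\bigr)\setminus\{(\out,\out)\},
\]
and set $u=v=0$ at every pair that contains $\out$.

\subsection{Stable matchings}

A \emph{matching} in market $t$ is a Borel measure $\pi$ on $Z$ whose marginals,
restricted to $X$ and to $Y$, are $t\mu$ and $\nu$.

\begin{definition}
A matching $\pi$ is \textbf{individually rational} if $u\ge0$ and $v\ge0$
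$\pi$-almost everywhere. It is \textbf{stable} if, in addition,
$\pi\otimes\pi$ assigns measure zero to the set of $((x,y'),(x',y))$ with
$x\in X$, $y\in Y$,
\[
u(x,y)>u(x,y')\qquad\text{and}\qquad v(x,y)>v(x',y).
\]
\end{definition}

Every market has a stable matching \citep{GK}; the short argument is recalled
in the proof of Theorem~\ref{thm:lattice}.

Agents of the same type may receive different payoffs. Given an individually
rational $\pi$, let $P_x$ be the conditional distribution of $u$ given the
worker's type $x$, and $Q_y$ that of $v$ given the firm's type $y$. These
\emph{payoff distributions} are Borel kernels on $[0,\infty)$. The
\emph{cutoffs} $U(x)$ and $V(y)$ are the smallest points of their supports.
Objects that belong to a second matching $\pi'$ carry a prime.

\begin{lemma}[Cutoffs]\label{lem:cutoff}
An individually rational matching is stable if and only if there are Borel sets
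$X_1$ and $Y_1$, of full $\mu$- and $\nu$-measure, such that no
$(x,y)\in X_1\times Y_1$ has both $u(x,y)>U(x)$ and $v(x,y)>V(y)$.
\end{lemma}

\subsection{Structural properties}

Payoff distributions are ordered by first-order stochastic dominance, written
$\ge$. Write $\pi\succeq\pi'$ if $P_x\ge P'_x$ for $\mu$-almost every $x$ and
$Q_y\le Q'_y$ for $\nu$-almost every $y$. If also $\pi'\succeq\pi$, the two
matchings are \emph{payoff equivalent}.

\begin{definition}
Fix a market.
\begin{enumerate}[label=(\roman*)]
\item It has the \textbf{Lone Wolf property} if all stable matchings coincide
on $X\times\{\out\}$ and on $\{\out\}\times Y$.
\item It has the \textbf{lattice property} if, for any two stable matchings,
almost every type's two payoff distributions are ranked by $\ge$, and the two
matchings have a join and a meet. A \textbf{join} is a stable matching that
gives almost every worker type the higher and almost every firm type the lower
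distribution. A \textbf{meet} is a stable matching that does the opposite.
\item It has \textbf{unique stable payoffs} if all stable matchings are payoff
equivalent.
\end{enumerate}
\end{definition}

A stable matching $\pi$ is \emph{worker-optimal} if $\pi\succeq\pi'$ for all
stable $\pi'$, and \emph{firm-optimal} if $\pi'\succeq\pi$ for all stable
$\pi'$.

\section{Failure with finite indifference sets}\label{sec:failure}

The following example places a familiar two-by-two market with a tie at every
point of an interval.

\begin{example}[Twin peaks]\label{ex:twin}
Each side consists of two copies of $(0,1)$ with Lebesgue measure. A worker
$(i,s)$ belongs to group $i\in\{1,2\}$ and has location $s$, and a firm $(j,r)$
belongs to group $j$ and has location $r$. Utilities are
$u=\alpha_{ij}-(s-r)^2$ and $v=\beta_{ij}-(s-r)^2$, where
\[
\begin{array}{c|cc}
(\alpha_{ij},\beta_{ij}) & j=1 & j=2\\ \hline
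i=1 & (1,2) & (1,1)\\
i=2 & (1,1) & (-1,-1)
\end{array}
\]
No agent is indifferent among more than four types.
\end{example}

\begin{proposition}\label{prop:twin}
In Example~\ref{ex:twin}, for every $t\in(\frac12,1]$, market $t$ has neither
the Lone Wolf property, nor the lattice property, nor unique stable payoffs.
It has no firm-optimal stable matching.
\end{proposition}

A worker in group 1 has two ideal firms. Either may want him, and neither can
attract him away from the other. Slightly different firms cannot attract him
either, because he likes them less. Stability therefore leaves his choice free,
and his choice determines whether a worker in group 2 finds a job.

\section{Generic preferences}\label{sec:generic}

In this section $(u,v)\in C^k(X\times Y,\R^2)$ for some $2\le k\le\infty$. This
space carries the topology of uniform convergence on compact sets of the
derivatives up to order $k$, in which it is completely metrizable.

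\subsection{Ties and nondegeneracy}

A firm $y$ is \emph{critical} for a worker $x$ if $\nabla_yu(x,y)=0$, and $x$
is critical for $y$ if $\nabla_xv(x,y)=0$. The option $\out$ is critical for
every type. A pair in $X\times Y$ is \emph{regular} if neither member is
critical for the other.

The first lemma concerns pairs in which one member strictly gains.

\begin{lemma}[One-sided ties]\label{lem:one}
For every stable matching there are Borel sets $X_0$ and $Y_0$ of full measure
such that, for all $(x,y)\in X_0\times Y_0$:
\begin{enumerate}[label=(\roman*)]
\item if $u(x,y)>U(x)$ and $v(x,y)\ge V(y)$, then $v(x,y)=V(y)$ and $x$ is
critical for $y$;
\item if $v(x,y)>V(y)$ and $u(x,y)\ge U(x)$, then $u(x,y)=U(x)$ and $y$ is
critical for $x$.
\end{enumerate}
\end{lemma}

To describe pairs in which both members are indifferent, define for
$\lambda\ge0$
\begin{align*}
J_x(y,\lambda)&:=\bigl(u(x,y),\ \nabla_xu(x,y)+\lambda\nabla_xv(x,y)\bigr)
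\in\R^{1+d},\\
J_y(x,\lambda)&:=\bigl(v(x,y),\ \nabla_yv(x,y)+\lambda\nabla_yu(x,y)\bigr)
\in\R^{1+e},
\end{align*}
and set $J_x(\out,0):=0$ and $J_y(\out,0):=0$. These are the payoff and the
payoff gradient suggested by the envelope theorem when $\lambda$ is the
multiplier on the partner's willingness to match.

\begin{definition}\label{def:path}
A \textbf{tied path} of length $L\ge1$ is a sequence $(z_0,z_1,\dots,z_{L+1})$
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $z_1,\dots,z_L$ are distinct types, alternately from the two sides, and
any two consecutive ones form a regular pair.
\item $z_0$ is a critical option for $z_1$, and $z_{L+1}$ is a critical option
for $z_L$. If $L=1$, then $z_0\ne z_2$.
\item There are $\lambda_1,\dots,\lambda_{L-1}>0$ such that, with the
conventions $1/\lambda_0=0$ and $\lambda_L=0$,
\begin{equation}\label{eq:path}
J_{z_r}(z_{r-1},1/\lambda_{r-1})=J_{z_r}(z_{r+1},\lambda_r),
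\qquad r=1,\dots,L.
\end{equation}
\end{enumerate}
\end{definition}

\begin{assumption}[Nondegeneracy]\label{ass:nd}
(a) For Lebesgue-almost every $x$, the Hessian of $u(x,\cdot)$ is nonsingular
at each of its critical points, and the same holds for $v(\cdot,y)$ for
Lebesgue-almost every $y$. (b) There is no tied path.
\end{assumption}

The assumption refers to preferences only. Example~\ref{ex:twin} violates it,
since a worker and his two ideal firms form a tied path of length one. The
assumption does allow ties in a stable matching. For instance, keep the types
of Example~\ref{ex:twin} and let $u=1+r$ and $v=1+s$. No type is critical and
no utility is zero, so Assumption~\ref{ass:nd} holds. In market $1$ it is
stable to divide each worker type equally between the two firm types at its
location, between which it is indifferent.

\begin{theorem}[Genericity]\label{thm:generic}
The preferences that satisfy Assumption~\ref{ass:nd} contain a dense $G_\delta$
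subset of $C^k(X\times Y,\R^2)$. Moreover, take any $(u,v)$ and any
$\varepsilon>0$, and add to each of $u$ and $v$ a power series
$\sum_\gamma\xi_\gamma\,(x,y)^\gamma$, where all coefficients are independent
and $\xi_\gamma$ is uniform on $[-\varepsilon/\gamma!,\varepsilon/\gamma!]$.
The resulting preferences satisfy Assumption~\ref{ass:nd} with probability one.
\end{theorem}

The reason is a count. The gradient equations of a tied path are as numerous as
the coordinates of its types. There remain $L$ equations between utility
levels, and only $L-1$ multipliers.

The next lemma connects tied paths with stability. Cutoffs need not be
continuous, so the envelope formula has to be proved. Stability makes them
locally monotone along a cone, up to a linear term, and this gives enough
differentiability.

\begin{lemma}[Two-sided ties]\label{lem:two}
Suppose Assumption~\ref{ass:nd}(a) holds. For every stable matching there are
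Borel sets $X_0$ and $Y_0$ of full measure, and vectors $p(x)\in\R^d$ and
$q(y)\in\R^e$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $(x,y)\in X_0\times Y_0$ is regular, $u(x,y)=U(x)$ and $v(x,y)=V(y)$,
then for some $\lambda>0$,
\[
J_x(y,\lambda)=(U(x),p(x))\qquad\text{and}\qquad
J_y(x,1/\lambda)=(V(y),q(y)).
\]
\item If $x\in X_0$ and $y$ is any critical option for $x$ with $u(x,y)=U(x)$,
then $J_x(y,0)=(U(x),p(x))$. The symmetric statement holds for firms in $Y_0$.
\end{enumerate}
\end{lemma}

\subsection{The Lone Wolf property}

The central lemma divides the types according to which of two stable matchings
they prefer. It allows the two matchings to come from different markets. For
$A\subseteq X$ and $B\subseteq Y$, the complements $A^c$ and $B^c$ are
understood to contain $\out$. An inequality between two measures \emph{on} a
set means that it holds on every measurable subset.

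\begin{lemma}[Decomposition]\label{lem:decomp}
Suppose Assumption~\ref{ass:nd} holds. Let $\pi$ be stable in market $t$ and
$\pi'$ in market $t'\le t$. There are Borel sets $A\subseteq X$ and
$B\subseteq Y$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\pi=\pi'$ on $A\times B^c$ and on $A^c\times B$, both measures vanish on
$A\times\{\out\}$ and on $\{\out\}\times B$, and $\mu(A)=0$ if $t>t'$;
\item almost everywhere, $P_x\ge P'_x$ on $A$, $P_x\le P'_x$ off $A$,
$Q_y\le Q'_y$ on $B$, and $Q_y\ge Q'_y$ off $B$;
\item $\pi\ge\pi'$ on $X\times\{\out\}$ and $\pi\le\pi'$ on
$\{\out\}\times Y$.
\end{enumerate}
\end{lemma}

A type whose two cutoffs differ is assigned according to its cutoffs. A type
whose cutoffs agree is assigned according to the anchor, if any, to which it is
connected by ties. By Lemma~\ref{lem:two}, two such anchors would produce a
tied path, so the rule is unambiguous.

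\begin{theorem}[Lone Wolf]\label{thm:lw}
Under Assumption~\ref{ass:nd}, the following hold in every market.
\begin{enumerate}[label=(\roman*)]
\item The market has the Lone Wolf property.
\item For any two stable matchings, almost every agent who is unmatched in one
of them belongs to a type that has the same payoff distribution in both.
\end{enumerate}
\end{theorem}

\subsection{The lattice property}

When $t=t'$, the two matchings agree on all pairs that have exactly one member
in $A\cup B$. Their restrictions to $A\times B$ can therefore be exchanged.

\begin{theorem}[Lattice]\label{thm:lattice}
Under Assumption~\ref{ass:nd}, every market has the lattice property, a
worker-optimal stable matching and a firm-optimal stable matching.
\end{theorem}

\subsection{Uniqueness of stable payoffs}

When $t>t'$, the set $A$ is null. An increase in the mass of workers, however
small, thus outweighs the choice among stable matchings. This leaves room for
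multiplicity in only countably many markets.

\begin{theorem}[Uniqueness]\label{thm:unique}
Suppose Assumption~\ref{ass:nd} holds. If $\pi$ is stable in market $t$ and
$\pi'$ in market $t'<t$, then $\pi'\succeq\pi$. For all but countably many $t$,
market $t$ has unique stable payoffs.
\end{theorem}

The exceptions cannot be removed by perturbing preferences.

\begin{example}[An exceptional ratio]
Each side has two groups of mass one, with disjoint compact supports. On the
supports, let $(u,v)$ be within $\frac14$ of $(2,1)$ for a worker and a firm
with the same group index, and within $\frac14$ of $(1,2)$ otherwise. By
Theorem~\ref{thm:generic}, such preferences can be chosen to satisfy
Assumption~\ref{ass:nd}. In market $1$, match each group of workers stably with
the firms that have its index. Everyone is matched and no worker wants a firm
from the other group, so the result is stable. Matching each group stably with
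the opposite group is stable too, because no firm wants to deviate. Every
worker strictly prefers the first matching.
\end{example}

\section{Monotone and ideal-point preferences}\label{sec:peaks}

A parametric specification need not be generic. The following condition can be
checked directly, and it requires only that $u$ and $v$ be continuously
differentiable.

\begin{assumption}[Untied critical types]\label{ass:peak}
For $\mu$-almost every $x$, if $y\in Y$ is critical for $x$, then no other
option gives $x$ the utility $u(x,y)$. The symmetric condition holds for
$\nu$-almost every firm.
\end{assumption}

The condition on workers holds if firms have an attribute whose marginal
utility never vanishes, since then no firm is critical. It also holds for
ideal-point preferences $u(x,y)=\alpha(x)-\lVert y-a(x)\rVert^2$ with
$\alpha(x)\ne0$. The two sides may satisfy it for different reasons, and their
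preferences need not be related.

\begin{theorem}\label{thm:peak}
Theorems~\ref{thm:lw}(ii), \ref{thm:lattice} and~\ref{thm:unique} remain true
when Assumption~\ref{ass:peak} replaces Assumption~\ref{ass:nd}.
\end{theorem}

Theorem~\ref{thm:lw}(i) does not carry over. Let $X=Y=(0,1)$ with Lebesgue
measure, $u=y-x$ and $v=x-y$. In market $1$ it is stable to match each type
with its counterpart, and it is also stable to match nobody. All payoffs are
zero in both cases.

\section{Concluding remarks}\label{sec:end}

Strict preferences are unavailable with multidimensional types, but their main
consequences remain generic. Two questions are left open.

\paragraph{Uniqueness of the matching.}
Theorems~\ref{thm:lw} and~\ref{thm:unique} determine who is unmatched and what
each type receives. They do not determine who is matched with whom, and the
preferences $u=1+r$, $v=1+s$ above show that Assumption~\ref{ass:nd} cannot do
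so. I do not know whether the matching itself is unique for generic preferences
and populations.

\paragraph{Singular populations.}
Absolute continuity is used in Lemmas~\ref{lem:one} and~\ref{lem:two}, where
nearby types must be present in almost every direction. The results say nothing
about general singular type distributions.

\appendix
\section{Proofs}\label{app}

\subsection{Proofs for Sections~\ref{sec:model} and~\ref{sec:failure}}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Suppose that such sets exist. Almost every worker has a type in $X_1$ and
receives at least his cutoff, and likewise for firms. Hence the blocking set is
$\pi\otimes\pi$-null.

Conversely, let $\pi$ be stable. The blocking set is open and null, so it does
not meet $\operatorname{supp}\pi\times\operatorname{supp}\pi$. Let $X_1$ and
$Y_1$ consist of the types whose conditional distribution of partners is
concentrated on the corresponding section of $\operatorname{supp}\pi$ and
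induces their payoff distribution. These sets have full measure. If $x\in X_1$
and $u(x,y)>U(x)$, there is $(x,y')\in\operatorname{supp}\pi$ with
$u(x,y)>u(x,y')$. If $y\in Y_1$ and $v(x,y)>V(y)$, there is
$(x',y)\in\operatorname{supp}\pi$ with $v(x,y)>v(x',y)$. The two cannot occur
together.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twin}]
I define two matchings that pair only agents with the same location and treat
all locations alike. Under $\pi$, the firms in group 1 employ all workers in
group 1 and a mass $1-t$ of workers in group 2. The remaining mass $2t-1>0$ of
workers is unmatched, as are the firms in group 2. Under $\pi'$, every worker
is employed by a firm from the other group.

Both matchings are individually rational. Under $\pi'$ every worker has his
maximal utility, so $\pi'$ is stable. Under $\pi$ the workers in group 1 have
their maximal utility. A worker in group 2 finds the firms in group 2
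unacceptable, and he is worth at most $1$ to the firms in group 1, which
already receive at least $1$. So $\pi$ is stable.

The two matchings differ in their unmatched agents and in their payoffs. A meet
or a firm-optimal matching would give a mass $t$ of firms in group 1 the payoff
$2$, and a mass $t$ of firms in group 2 the payoff $1$. This requires a mass
$2t$ of workers from group 1, and only $t$ is available.
\end{proof}

\subsection{Proofs for Section~\ref{sec:generic}}

Densities of sets are Lebesgue densities. I use the facts that almost every
point of a measurable set is a density point, and that a measurable function is
approximately continuous almost everywhere. Lebesgue-null sets are null for
$\mu$ and $\nu$. The sets $X_1$ and $Y_1$ are those of Lemma~\ref{lem:cutoff}.

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $X_0\subseteq X_1$ be a Borel set of full measure that consists of density
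points of $X_1$ at which $U$ is approximately continuous. Choose $Y_0$ in the
same way. In case (i), Lemma~\ref{lem:cutoff} gives $v(x,y)=V(y)$. The set
$\{x'\in X_1:u(x',y)>U(x')\}$ has density one at $x$. If $\nabla_xv(x,y)\ne0$,
the set $\{x':v(x',y)>V(y)\}$ has density $\frac12$ at $x$. The two sets then
intersect, contrary to Lemma~\ref{lem:cutoff}. Case (ii) is symmetric. Only
continuous differentiability of $u$ and $v$ was used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $(u,v)$, and let $\mathcal P_n$ be the finite-dimensional space of pairs of
polynomials in $(x,y)$ of degree at most $n$.

\emph{Step 1: part (a) holds for $(u,v)+w$ for almost every
$w\in\mathcal P_1$.} Fix $x$. The function $y\mapsto u(x,y)+c\cdot y$ has a
critical point with singular Hessian exactly when $-c$ is a critical value of
the $C^1$ map $\nabla_yu(x,\cdot):Y\to\R^e$. By Sard's theorem these $c$ form a
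null set. The set of all such $(x,c)$ is $\sigma$-compact, so by Fubini's
theorem, for almost every $c$ the exceptional $x$ form a null set. The argument
for $v$ is the same.

\emph{Step 2: the equations of a tied path.} The \emph{shape} of a path
specifies $L$, the side of $z_1$, and which of $z_0$ and $z_{L+1}$ equal $\out$
(not both if $L=1$). There are countably many shapes. Fix one, and let $N$ be
the sum of the dimensions of those $z_r$, $0\le r\le L+1$, that are not $\out$.
Let $\Omega$ be the set of tuples $\omega$ that list these $z_r$ and positive
numbers $\lambda_1,\dots,\lambda_{L-1}$, such that $z_1,\dots,z_L$ are distinct
and $z_{r-1}\ne z_{r+1}$ for $1\le r\le L$. It is an open subset of
$\R^{N+L-1}$. Every tied path of this shape yields a point of $\Omega$: if
$L\ge2$, then $z_0\ne z_2$ because $z_0$ is critical for $z_1$ and $z_2$ is
not, and similarly at the other end.

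Let $F(\omega;u,v)$ list the differences between the two sides of the $L$
equations \eqref{eq:path}, together with the gradient whose vanishing expresses
criticality at each end that is not $\out$. Then $F$ takes values in
$\R^{N+L}$, is $C^1$ in $\omega$ and linear in $(u,v)$, and vanishes at every
tied path.

\emph{Step 3: for each $\omega\in\Omega$, the linear map
$F(\omega;\cdot):\mathcal P_{4L}\to\R^{N+L}$ is onto.} For $1\le r\le L$ and
$s=r\pm1$ with $z_s\ne\out$, let \emph{slot} $(r,s)$ consist of the value and
the full gradient of $z_r$'s utility function at the pair $\{z_r,z_s\}$. By the
definition of $\Omega$, different slots concern different functions or
different points. All slots can therefore be prescribed independently by an
element of $\mathcal P_{4L}$. Indeed, each function is prescribed at no more
than $2L$ points, and one can add up affine functions multiplied by the product
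of the squared distances to all points but one.

In every slot $(r,s)$ with $1\le s\le L$, set the gradient with respect to
$z_s$ equal to zero. This removes all terms of $F$ that contain a multiplier.
The $r$th difference in \eqref{eq:path} now depends only on the values, and the
gradients with respect to $z_r$, in the slots $(r,r-1)$ and $(r,r+1)$. At least
one of these slots exists, so the difference can be chosen freely. The
remaining components of $F$ are the gradients with respect to $z_0$ and
$z_{L+1}$ in the slots $(1,0)$ and $(L,L+1)$. These have not been used and can
also be chosen freely.

\emph{Step 4: for almost every $w\in\mathcal P_{4L}$, the preferences
$(u,v)+w$ have no tied path of the given shape.} By Step 3, the map
$(\omega,w)\mapsto F(\omega;(u,v)+w)$ is a $C^1$ submersion. Its zero set is
thus a $C^1$ manifold of dimension
\[
(N+L-1)+\dim\mathcal P_{4L}-(N+L)=\dim\mathcal P_{4L}-1 .
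\]
The projection of this manifold to $\mathcal P_{4L}$ is a null set.

\emph{Step 5: conclusion.} The random power series converge everywhere, with
all their derivatives. Conditional on the coefficients of degree above $n$, the
others have a density on $\mathcal P_n$. Steps 1 and 4, applied to countably
many shapes, give the probabilistic statement.

For a shape and a compact $K\subseteq\Omega$, the preferences for which $F$ has
no zero in $K$ form an open set, which is dense by Step 4. For a compact
$K\subseteq X\times Y$, let $E_K$ be the projection to $X$ of the set of points
of $K$ at which $\lVert\nabla_yu\rVert+\lvert\det\nabla^2_yu\rvert=0$. The
preferences for which $E_K$ has Lebesgue measure below $1/n$ are dense by
Step 1. They form an open set: $E_K$ lies in an open set $O$ of measure below
$1/n$, and the displayed function remains positive on the compact set
$K\setminus(O\times Y)$ under small perturbations. The same applies to $v$.
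Intersect these open dense sets over all shapes, all $n$, and countable
exhaustions by compact sets. By Baire's theorem the intersection is a dense
$G_\delta$, and Assumption~\ref{ass:nd} holds on it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Say that $U$ has \emph{approximate gradient} $p$ at $x$ if
$U(x+h)=U(x)+p\cdot h+o(\lVert h\rVert)$ along a measurable set that has
density one at $x$. Such a $p$ is unique. Let $p(x)$ be this vector when it
exists and $0$ otherwise, and define $q(y)$ from $V$ in the same way. I use the
following consequence of the density theorem.
\begin{itemize}
\item[($*$)] If $f$ is measurable and differentiable almost everywhere on an
open set, then $U$ has approximate gradient $\nabla f$ at almost every point of
$\{U=f\}$.
\end{itemize}

\emph{Step 1: critical options.} By the implicit function theorem and second
countability, the pairs at which $\nabla_yu=0$ and $\nabla_y^2u$ is nonsingular
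are covered by the graphs of countably many $C^1$ maps $y_i$, each defined on
an open subset of $X$ and satisfying $\nabla_yu(x,y_i(x))=0$. The function
$f_i(x):=u(x,y_i(x))$ has gradient $\nabla_xu(x,y_i(x))$. Apply ($*$) to every
$f_i$ and to the zero function, and discard the null set in
Assumption~\ref{ass:nd}(a). This proves (ii) for workers, and firms are
treated in the same way.

\emph{Step 2: regular pairs give approximate gradients.} Let $R$ be the set of
$x\in X_1$ that form a regular pair with some $y\in Y_1$ such that
$u(x,y)=U(x)$ and $v(x,y)=V(y)$. I show that $U$ has an approximate gradient at
all points of $R$ outside a null set.

Take such a pair and put $g:=\nabla_xv(x,y)\ne0$. From a fixed countable dense
set of unit vectors choose $a$ within distance $\frac14$ of
$g/\lVert g\rVert$. On the convex cone
$K_a:=\{h:a\cdot h\ge\lVert h\rVert/2\}$ one has
$g\cdot h\ge\lVert g\rVert\lVert h\rVert/4$. So $v(x+h,y)>V(y)$ for all small
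nonzero $h\in K_a$. If also $x+h\in X_1$, Lemma~\ref{lem:cutoff} gives
$U(x+h)\ge u(x+h,y)$. Since $u$ is locally Lipschitz, there is a positive
integer $n\ge U(x)$ such that
\begin{equation}\label{eq:cone}
U(x+h)\ge U(x)-n\,a\cdot h
\quad\text{whenever } h\in K_a,\ \lVert h\rVert<1/n,\ x+h\in X_1 .
\end{equation}
Hence $R$ is covered by countably many nonempty sets $E\subseteq X_1$, each
with its own $a$ and $n$, such that $E$ has diameter below $1/n$ and every
$x\in E$ satisfies $U(x)\le n$ and \eqref{eq:cone}.

On such a set, $\phi(x):=U(x)+n\,a\cdot x$ is bounded, and
$\phi(x')\ge\phi(x)$ whenever $x'-x\in K_a$. For $z\in\R^d$ define
\[
\Phi(z):=\sup\Bigl(\{\textstyle\inf_E\phi\}\cup
\{\phi(x):x\in E,\ z-x\in K_a\}\Bigr).
\]
Then $\Phi$ is finite, agrees with $\phi$ on $E$, and is nondecreasing in every
direction of $K_a$. As $K_a$ contains a basis, $\Phi$ is nondecreasing in each
coordinate after a linear change of variables. A real function on $\R^d$ that
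is nondecreasing in each coordinate is Lebesgue measurable and Fr\'echet
differentiable almost everywhere \citep{CC}. Now apply ($*$) to
$f(z)=\Phi(z)-n\,a\cdot z$. The same argument applies to $V$.

\emph{Step 3: the first-order condition.} Choose Borel sets $X_0\subseteq X_1$
and $Y_0\subseteq Y_1$ of full measure that avoid the null sets of Steps 1
and 2 and consist of density points of $X_1$ and $Y_1$. Let $(x,y)$ be as
in~(i). Along a subset of $X_1\times Y_1$ that has density one at $(x,y)$, the
functions $u-U$ and $v-V$ have first-order expansions with constant term zero
and gradients
\[
g_1=(\nabla_xu-p(x),\ \nabla_yu),\qquad g_2=(\nabla_xv,\ \nabla_yv-q(y)).
\]
Both vectors are nonzero because the pair is regular. Suppose that $g_1$ is not
a negative multiple of $g_2$. Then for some $c>0$ there is a nonempty open cone
of vectors $h$ with $g_1\cdot h>c\lVert h\rVert$ and
$g_2\cdot h>c\lVert h\rVert$. This cone has positive density, so there are
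points of $X_1\times Y_1$ near $(x,y)$ at which $u>U$ and $v>V$. This
contradicts Lemma~\ref{lem:cutoff}. Thus $g_1=-\lambda g_2$ for some
$\lambda>0$, which says that $p(x)=\nabla_xu+\lambda\nabla_xv$ and
$q(y)=\nabla_yv+\lambda^{-1}\nabla_yu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Choose Borel sets $X_0$ and $Y_0$ of full measure on which
Lemmas~\ref{lem:one} and~\ref{lem:two} hold for both matchings. Pairs with a
type outside these sets are null for both matchings and are ignored when
measures are compared.

\emph{Step 1: anchors and links.} Call $x\in X_0$ \emph{neutral} if
$U(x)=U'(x)$, and $y\in Y_0$ neutral if $V(y)=V'(y)$. Define the Borel sets
\begin{align*}
C&:=\{(x,y)\in Z:\ x\text{ is neutral},\ y\text{ is critical for }x,\
u(x,y)=U(x)\},\\
D&:=\{(x,y)\in Z:\ y\text{ is neutral},\ x\text{ is critical for }y,\
v(x,y)=V(y)\}.
\end{align*}
An \emph{anchor} is a worker who appears in $C$ or a firm that appears in $D$.
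A \emph{link} is a regular pair of neutral types with $u(x,y)=U(x)$ and
$v(x,y)=V(y)$. The links are the edges of a graph on the neutral types.

A worker appears in at most one pair of $C$. Otherwise, by
Lemma~\ref{lem:two}(ii), he and two of his critical options would form a tied
path of length one. Likewise a firm appears in at most one pair of $D$.

Each connected component of the graph contains at most one anchor. Otherwise,
take a shortest path $z_1,\dots,z_L$ between two distinct anchors, and let
$z_0$ and $z_{L+1}$ be the critical options that make them anchors. Apply
Lemma~\ref{lem:two} to $\pi$. It gives a multiplier for each link such that
both sides of \eqref{eq:path} equal $(U(z_r),p(z_r))$ if $z_r$ is a worker, and
$(V(z_r),q(z_r))$ if $z_r$ is a firm. This is a tied path.

\emph{Step 2: the sets $A$ and $B$.} Let $m$ and $m'$ be Borel densities, with
respect to $\mu$, of the worker marginals of $\pi|_C$ and $\pi'|_C$. The
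projection of $C$ to $X$ is injective, hence a Borel isomorphism onto its
image. So $\pi\le\pi'$ on $C\cap\{m\le m'\}$ and $\pi\ge\pi'$ on
$C\cap\{m\ge m'\}$. Define $n$ and $n'$ in the same way from $D$, the firm
marginals, and $\nu$.

Call a worker anchor \emph{positive} if $m(x)<m'(x)$, and a firm anchor
positive if $n(y)>n'(y)$. Call a component positive if it contains a positive
anchor. Let
\begin{align*}
A&:=\{x\in X_0:U(x)>U'(x)\}\cup\{\text{workers in positive components}\},\\
B&:=\{y\in Y_0:V(y)<V'(y)\}\cup\{\text{firms in positive components}\}.
\end{align*}
The links form a Borel set. By induction, the types within any given number of
links of a positive anchor form an analytic set. Hence $A$ and $B$ are analytic,
and so universally measurable. At the end they can be replaced by Borel sets
that differ from them by null sets.

The rest of the argument uses three properties.
\begin{enumerate}[label=(P\arabic*)]
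\item $U\ge U'$ on $A$ and $U\le U'$ off $A$. Also $V\le V'$ on $B$ and
$V\ge V'$ off $B$.
\item $\pi\le\pi'$ on $\Gamma:=(C\cap\{x\in A\})\cup(D\cap\{y\notin B\})$, and
$\pi\ge\pi'$ on $\Gamma':=(C\cap\{x\notin A\})\cup(D\cap\{y\in B\})$.
\item Suppose that $(x,y)\in Z\setminus(C\cup D)$, and that each member other
than $\out$ is neutral and receives exactly its cutoff from the pair. Then
$x\in A$ if and only if $y\in B$.
\end{enumerate}
Property (P1) is immediate. Property (P2) holds because an anchor is the only
one in its component, and so belongs to $A\cup B$ exactly when it is positive.
A pair as in (P3) cannot contain $\out$ and must be regular. It is therefore a
link, and its members lie in the same component.

\emph{Step 3: two inequalities.} I claim that
\begin{align}
\pi\le\pi'\ &\text{ on }\ \{y\notin B,\ u>U'\}\cup\{x\in A,\ v>V'\}
\cup(A\times B^c),\label{eq:le}\\
\pi\ge\pi'\ &\text{ on }\ \{x\notin A,\ v>V\}\cup\{y\in B,\ u>U\}
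\cup(A^c\times B),\label{eq:ge}
\end{align}
where the sets in braces are subsets of $X\times Y$. For \eqref{eq:le} it
suffices, by (P2), to show that $\pi$-almost every pair in the stated set lies
in $\Gamma$. In $\pi$-almost every pair, a worker receives at least $U(x)$ and
a firm at least $V(y)$. Take such a pair.

If $y\notin B$ and $u>U'(x)$, then $v\ge V(y)\ge V'(y)$.
Lemma~\ref{lem:one}(i), applied to $\pi'$, shows that both inequalities are
equalities and that $x$ is critical for $y$. So the pair is in $D$, and hence
in $\Gamma$.

If $x\in A$ and $v>V'(y)$, then $u\ge U(x)\ge U'(x)$. By
Lemma~\ref{lem:one}(ii) the pair is in $C$, and hence in $\Gamma$.

If the pair is in $A\times B^c$ and neither case applies, then
$u=U(x)=U'(x)$, and either $y=\out$ or $v=V(y)=V'(y)$. By (P3) the pair is in
$C\cup D$, and hence in $\Gamma$.

This proves \eqref{eq:le}. Exchanging the two sides and the two matchings at
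the same time exchanges $A$ with $B$ and $\Gamma$ with $\Gamma'$. The argument
did not use $t\ge t'$, so it also proves \eqref{eq:ge}.

\emph{Step 4: counting.} Put $\delta:=\pi-\pi'$. The marginal conditions give
\[
(t-t')\mu(A)=\delta(A\times B)+\delta(A\times B^c),\qquad
0=\delta(A\times B)+\delta(A^c\times B).
\]
Subtracting,
\[
(t-t')\mu(A)-\delta(A\times B^c)+\delta(A^c\times B)=0 .
\]
All three summands are nonnegative by Step 3, so each is zero. Since $\delta$
has a constant sign on each of the two rectangles, it vanishes on both.

By Step 3, the restriction of $\pi$ to $A\times\{\out\}$ is concentrated on
$A_0\times\{\out\}$, where $A_0:=\{x\in A:(x,\out)\in C\}$. On $A_0$ one has
$m<m'$, while $\int_{A_0}(m-m')\,d\mu=\delta(A_0\times\{\out\})=0$. So
$\mu(A_0)=0$, and both matchings vanish on $A\times\{\out\}$. The set
$\{\out\}\times B$ is treated symmetrically. This proves (i).

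\emph{Step 5: payoffs.} Combining \eqref{eq:le} and \eqref{eq:ge} with (i)
gives
\begin{align*}
\pi\le\pi'\ &\text{ on }\{x\notin A,\ u>U'\}\text{ and on }
\{y\in B,\ v>V'\},\\
\pi\ge\pi'\ &\text{ on }\{y\notin B,\ v>V\}\text{ and on }
\{x\in A,\ u>U\}.
\end{align*}
The first of these four statements implies that, for almost every $x\notin A$
and all $c\ge U'(x)$,
\[
t\,P_x\bigl((c,\infty)\bigr)\le t'P'_x\bigl((c,\infty)\bigr).
\]
For $c<U'(x)$ one has $P'_x((c,\infty))=1$. As $t\ge t'$, it follows that
$P_x\le P'_x$. The other three statements give the other three comparisons
in~(ii) in the same way. For the last one, recall that $t=t'$ unless $A$ is
null.

\emph{Step 6: unmatched agents.} For $\pi'$-almost every pair $(x,\out)$ one
has $x\notin A$ and $U'(x)=0$. Then $U(x)=0$ by (P1), so
$(x,\out)\in C\cap\{x\notin A\}$. By (P2), $\pi\ge\pi'$ on $X\times\{\out\}$.
The inequality for firms is symmetric. This proves (iii).
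\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lw}]
Let $\pi$ and $\pi'$ be stable in the same market. Part (i) follows from
Lemma~\ref{lem:decomp}(iii), applied in both orders. By parts (i) and (ii) of
the lemma, almost every worker who is unmatched under either matching has a
type outside $A$, and therefore has $P_x\le P'_x$. Applying the lemma in the
other order gives the reverse inequality. Firms are treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $\pi$ and $\pi'$ be stable in market $t$, and take $A$ and $B$ from
Lemma~\ref{lem:decomp}. Let $\pi^\vee$ equal $\pi$ on $A\times B$ and $\pi'$
elsewhere. By part (i) of the lemma, $\pi^\vee$ equals $\pi$ on $\{x\in A\}$
and on $\{y\in B\}$, and it equals $\pi'$ on $\{x\notin A\}$ and on
$\{y\notin B\}$. So it is an individually rational matching. By part (ii), it
gives workers the higher and firms the lower payoff distribution. Its cutoffs
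are therefore $\max\{U,U'\}$ and $\min\{V,V'\}$ almost everywhere. A pair whose
utilities exceed both of these cutoffs exceeds both cutoffs of $\pi$ or both
cutoffs of $\pi'$. By Lemma~\ref{lem:cutoff}, $\pi^\vee$ is stable, and it is a
join. In the same way $\pi+\pi'-\pi^\vee$, whose cutoffs are $\min\{U,U'\}$ and
$\max\{V,V'\}$, is a meet.

Stability requires $\pi$ and $\pi\otimes\pi$ to vanish on certain open sets, so
it is preserved under weak limits. A family of matchings with bounded and tight
marginals is bounded and tight. By Prokhorov's theorem, the stable matchings of
market $t$ thus form a weakly compact set. This set is nonempty: approximate
the populations weakly by finitely many agents of equal mass, break ties
arbitrarily, apply the theorem of \citet{GS}, and pass to a convergent
subsequence.

The function
\begin{equation}\label{eq:H}
H(\pi):=\frac1t\int\arctan u\,d\pi-\int\arctan v\,d\pi
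\end{equation}
is weakly continuous. It equals
$\iint\arctan\,dP_x\,d\mu(x)-\iint\arctan\,dQ_y\,d\nu(y)$. Hence
$\pi\succeq\pi'$ implies $H(\pi)\ge H(\pi')$, with equality only if the two
matchings are payoff equivalent. Let $\pi$ maximize $H$ among stable matchings,
and let $\pi'$ be stable. Their join satisfies $\pi^\vee\succeq\pi$, so it is
payoff equivalent to $\pi$, and therefore $\pi\succeq\pi'$. Thus $\pi$ is
worker-optimal. A minimizer of $H$ is firm-optimal by the same argument with
meets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $t>t'$. Lemma~\ref{lem:decomp} gives $\mu(A)=0$, so $P_x\le P'_x$ almost
everywhere. Both matchings vanish on $A\times B$ and they agree on
$A^c\times B$, so $Q_y=Q'_y$ on $B$. Off $B$ one has $Q_y\ge Q'_y$. Thus
$\pi'\succeq\pi$.

Let $h_-(t)$ and $h_+(t)$ be the minimum and the maximum of \eqref{eq:H} over
the stable matchings of market $t$. The expression for $H$ in terms of payoff
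distributions does not involve $t$. Hence $h_+(t)\le h_-(t')$ whenever $t>t'$.
The open intervals $(h_-(t),h_+(t))$ are therefore disjoint, and only countably
many are nonempty. If $h_-(t)=h_+(t)$, every stable matching is payoff
equivalent to the worker-optimal one.
\end{proof}

\subsection{Proof for Section~\ref{sec:peaks}}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
The three results use Assumption~\ref{ass:nd} only through parts (i) and (ii)
of Lemma~\ref{lem:decomp}, so it suffices to prove these. Choose $X_0$ and
$Y_0$ so that Lemma~\ref{lem:one} holds for both matchings and the condition in
Assumption~\ref{ass:peak} holds at every point. Repeat Steps 1 and 2 of the
proof of Lemma~\ref{lem:decomp} with two changes: remove from $C$ and $D$ the
pairs that contain $\out$, and use a graph with no links.

By Assumption~\ref{ass:peak}, an anchor receives its cutoff from exactly one
option. The projections of $C$ and $D$ are therefore injective, and (P1) and
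(P2) hold as before. In a pair as in (P3) neither member is an anchor, since
the pair would otherwise belong to $C\cup D$. So $x\notin A$ and $y\notin B$,
and (P3) holds. Steps 3 to 5 now apply as written, with $A_0$ empty. They do
not use Lemma~\ref{lem:two}.
\end{proof}

\end{document}
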